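\documentclass[aps,prl,twocolumn,reprint]{revtex4-2}
\usepackage{bm,amssymb,mathtools,amsmath,hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bO}{{\bf O}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\br}{{\bm\rho}}
\newcommand{\bs}{{\bm\sigma}}
\newcommand{\bOm}{{\bm\Omega}}
\newcommand{\ab}{{\alpha\beta}}

\begin{document}

\title{Predicting the response of asymmetrical networks at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much the response of a linear network changes when its couplings become asymmetrical.
Recent predictions of this change rest on a short time expansion.
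Ours come with error bounds that hold at all times, for any network size and any strength of the asymmetry.
An exact sum rule gives the drop $D$ of the global response as a sum of squares.
We deduce that $cQ/(1+\kappa^2)\le D\le 50\,Q$, where $Q$ is explicit in the modes of the symmetrized network, $\kappa$ is the elapsed time multiplied by the strength of the asymmetry, and $c>0$ is a universal constant.
We also prove that the squared changes of the nodal amplitudes add up to at most $9D/2$.
The known $t^2$ and $t^4$ onsets of the local and global effects are therefore the short time limit of a general law.
\end{abstract}

\maketitle

\textit{Introduction}.-- The units of a biological, social or technological network rarely act on each other with equal strength.
The resulting dynamical matrices are often non-normal~\cite{asllani}, and their eigenvalues alone do not describe the transient that follows a perturbation~\cite{trefethen}.
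It is then natural to ask what can be inferred from the symmetrized network, whose modes are orthogonal and well understood.

Tyloo~\cite{tyloo} approached this question by truncating the Baker--Campbell--Hausdorff (BCH) series.
He found that asymmetry enters the response of a node at order $t^2$, but the global response only at order $t^4$.
That approximation has no error bound.
Matrix analysis offers statements valid at all times.
By an inequality of Bernstein~\cite{bernstein}, extended by Cohen~\cite{cohen}, asymmetry never increases the global response, and So~\cite{so} showed that equality holds only for normal matrices.
These results do not give the size of the drop.
Related work provides upper bounds that preserve stability~\cite{xu}, the short time decay of the propagator norm~\cite{aac}, and fourth order commutator remainders for trace inequalities of Golden--Thompson type~\cite{kumar}.
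Recently, the departure of a response from its symmetrized counterpart was also measured by a relative entropy~\cite{beretta}.

In this letter, we replace the short time expansion by an exact sum rule.
From it we obtain an explicit estimate of the drop of the global response, which bounds the drop from above and from below at all times.
The constants depend neither on the number of nodes nor on the symmetrical couplings.
We then show that the global drop limits how much the individual nodes can change, and we give a matrix that predicts these changes with a guaranteed error.
To our knowledge, Bernstein's inequality had no such two-sided, dimension-free form.
The longer proofs are given in full in the Supplemental Material (SM).

\textit{Theoretical framework}.-- As in Ref.~\cite{tyloo}, we consider $N$ nodes governed by
\begin{align}
\dot{\bf x}=({\bf A}+{\bf\Delta}){\bf x}+{\bm\eta}\,,
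\end{align}
with a symmetric matrix ${\bf A}$ and a structural perturbation ${\bf\Delta}$, both real.
We write $\bJ={\bf A}+{\bf\Delta}=\bS+\bK$, where $\bS$ is symmetric and $\bK=({\bf\Delta}-{\bf\Delta}^\top)/2$ is skew-symmetric.
We do not assume that $\bJ$ is stable or diagonalizable, nor that ${\bf\Delta}$ is small.

The system starts at rest and receives a kick ${\bm\eta}=\hat{\bf e}_i\delta(t)$.
Let $\bX(t)=e^{\bJ t}$.
Summing the squared trajectory of node $j$ over all input nodes $i$ gives its averaged response, with and without the asymmetry,
\begin{align}
\overline{x_j^2}(t)=[\bX(t)\bX(t)^\top]_{jj}\,,\qquad \overline{y_j^2}(t)=[e^{2\bS t}]_{jj}\,.
\end{align}
The second quantity accounts exactly for the symmetric part of ${\bf\Delta}$.
What remains to be predicted is the local change $d_j=\overline{x_j^2}-\overline{y_j^2}$ and the global drop
\begin{align}
D(t)=-\sum_j d_j(t)=F(t)-\|\bX(t)\|^2\,,
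\end{align}
where $F(t)=\Tr e^{2\bS t}$.
Here $\|\cdot\|$ is the Frobenius norm, and $\|\cdot\|_\infty$ will denote the operator norm.
Greek indices refer to an orthonormal eigenbasis of $\bS$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$ and differences $\omega_\ab=\lambda_\alpha-\lambda_\beta$.

The prediction of Ref.~\cite{tyloo} is
\begin{align}\label{eq:bch}
\bX\bX^\top\cong e^{\bM_1t+\bM_2t^2/2+\bM_3t^3/12}\,,
\end{align}
with $\bM_1=2\bS$, $\bM_2=[\bJ,\bJ^\top]=2[\bK,\bS]$ and $\bM_3=2[\bK,\bM_2]$.
It cannot be continued to long times.
The matrix $\bM_3$ is traceless and symmetric (Ref.~\cite{tyloo} calls it skew-symmetric), and $\Tr[\bM_1\bM_3]=-2\|\bM_2\|^2$.
For every non-normal $\bJ$ it thus has a positive eigenvalue.
The trace of the right-hand side of Eq.~(\ref{eq:bch}) then grows exponentially in $t^3$, even if the network is stable.

We proceed differently and interpolate between the two networks.
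For $0\le s\le t$, define
\begin{align}\label{eq:w}
w_+(s)&=F(t)-\|e^{\bS(t-s)}\bX(s)\|^2\,,\nonumber\\
w_-(s)&=F(t)-\|\bX(s)e^{\bS(t-s)}\|^2\,.
\end{align}
Both functions vanish at $s=0$ and equal $D(t)$ at $s=t$.
We differentiate the first using $\dot\bX=\bX\bJ$ and the second using $\dot\bX=\bJ\bX$.
In each case $\bK$ drops out, because it is skew-symmetric, and we are left with
\begin{align*}
w_+'&=2\sum_{\alpha,\beta}\omega_\ab\, e^{2\lambda_\alpha(t-s)}X_\ab(s)^2\,,\\
w_-'&=-2\sum_{\alpha,\beta}\omega_\ab\, e^{2\lambda_\beta(t-s)}X_\ab(s)^2\,.
\end{align*}
Neither derivative is a sum of terms of one sign, but their average is.
This gives the sum rule
\begin{align}\label{eq:sum}
D(t)=\int_0^t\!ds\sum_{\alpha,\beta}\omega_\ab\big[e^{2\lambda_\alpha(t-s)}-e^{2\lambda_\beta(t-s)}\big]X_\ab(s)^2 .
\end{align}
Every transfer of amplitude between modes with different rates lowers the global response, whatever its direction.
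The theorems of Bernstein and So follow at once: $D\ge0$, and $D(t)=0$ at some $t>0$ only if $\bX(s)$ commutes with $\bS$ for $s\le t$, that is, only if $\bM_2=0$.

Let us now estimate the global response.
The weight of $X_\ab^2$ in Eq.~(\ref{eq:sum}) is at most $2(t-s)e^{2\lambda_1(t-s)}\omega_\ab^2$.
Moreover, $[\bS,\bX(s)]=\int_0^s\bX(s-u)[\bS,\bK]\bX(u)\,du$ and $\|\bX(u)\|_\infty\le e^{\lambda_1u}$, so that $\|[\bS,\bX(s)]\|\le se^{\lambda_1s}\|\bM_2\|/2$.
Integrating over $s$, we find
\begin{align}\label{eq:quartic}
D(t)\le \frac{t^4}{24}\,e^{2\lambda_1t}\,\|\bM_2\|^2\,.
\end{align}
The $t^4$ term of Ref.~\cite{tyloo} reduces to $t^4\|\bM_2\|^2/24$, so the constant is optimal.
When $\lambda_1\le0$, that term is an upper bound at all times.

Equation~(\ref{eq:quartic}) treats all modes as if they were the slowest one.
To resolve them, we insert in Eq.~(\ref{eq:sum}) the first order amplitudes $X_\ab(s)\simeq K_\ab(e^{\lambda_\alpha s}-e^{\lambda_\beta s})/\omega_\ab$.
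The integral is elementary and gives the part of $D$ that is quadratic in $\bK$,
\begin{align}\label{eq:Q}
Q(t)&=t^2\sum_{\alpha,\beta}K_\ab^2\,\big(e^{\lambda_\alpha t}-e^{\lambda_\beta t}\big)^2\,q(\omega_\ab t)\,,\\
q(x)&=\frac{x\coth(x/2)-2}{x^2}\,,\qquad q(0)=\frac16\,.\nonumber
\end{align}
One would expect $Q$ to be informative only for weak asymmetry.
Our main result is that it controls $D$ in every regime.
Let $\kappa=t\|\bK\|_\infty$.
\emph{There is a universal constant $c>0$ such that, for all $N$, $\bS$, $\bK$ and $t\ge0$,}
\begin{align}\label{eq:main}
\frac{c\,Q(t)}{1+\kappa^2}\;\le\; D(t)\;\le\; 50\,Q(t)\,.
\end{align}
The proof is in the SM, where we also show that $D\le t^2\|[\bK,e^{\bS t}]\|^2$.
We collect the three upper bounds in
\begin{align}
Q^*=\min\Big\{50\,Q,\;t^2\|[\bK,e^{\bS t}]\|^2,\;\frac{t^4}{24}e^{2\lambda_1t}\|\bM_2\|^2\Big\}.
\end{align}
The denominator in Eq.~(\ref{eq:main}) cannot be replaced by any function that grows more slowly.
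Indeed, if a matrix $\bK$ with $\bM_2\ne0$ is scaled up, $Q$ grows as $\kappa^2$ while $D$ stays below $F$.

Because the upper bound holds for every strength of $\bK$, it also yields an error bar.
We use the following classical theorem~\cite{boas}: an entire function $f$ of exponential type $\tau$ with $|f|\le m$ on the real axis satisfies $|f'|\le\tau m$ there.
Consider
\begin{align*}
f(z)=z^{-2}\big(F-\Tr[e^{(\bS+z\bK)t}e^{(\bS-z\bK)t}]\big)\,.
\end{align*}
This function is entire, even and of type at most $2\kappa$, with $f(0)=Q$ and $f(1)=D$.
Since $Q^*$ is homogeneous of degree two in $\bK$, we have $0\le f\le Q^*$ for real $z$.
Applying the theorem twice to $f-Q^*/2$ gives $|f''|\le2\kappa^2Q^*$, and hence
\begin{align}\label{eq:rel}
|D-Q|\le\kappa^2Q^*\le50\,\kappa^2\,Q\,.
\end{align}
This is a relative error, and it involves neither $N$ nor $\bS$.
The BCH series is an expansion in $t\bJ$, whereas Eq.~(\ref{eq:rel}) only asks $t\bK$ to be small.
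For a weak asymmetry, it covers times far beyond the relaxation time of the network.

As an illustration, let $-\bS$ be the Laplacian of a connected unweighted graph.
We make one edge asymmetrical by taking $\bK=k(\hat{\bf e}_i\hat{\bf e}_j^\top-\hat{\bf e}_j\hat{\bf e}_i^\top)$, so that $\kappa=|k|t$.
At short times $Q\simeq t^4\|[\bS,\bK]\|^2/6$.
At long times only the pairs containing the uniform mode survive in Eq.~(\ref{eq:Q}).
One obtains
\begin{align}\label{eq:edge}
Q\simeq\begin{cases}\frac13k^2t^4\,[(n_i-n_j)^2+n_i+n_j+2]\,,& t\to0\,,\\[2pt] 2k^2t\,R_{ij}/N\,,& t\to\infty\,,\end{cases}
\end{align}
where $n_i$ is the degree of node $i$ and $R_{ij}$ the resistance distance~\cite{klein}.
By Eq.~(\ref{eq:rel}), $D$ follows both laws as long as $|k|t\ll1$.
The most influential edges thus change with time.
They first join nodes of large and unequal degrees, and later they are the bridges of the graph.

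We now turn to the local response.
The $d_j$ have both signs, so a small global drop could in principle hide large changes at the nodes.
This does not happen.
\emph{For all $N$, $\bS$, $\bK$ and $t\ge0$,}
\begin{align}\label{eq:local}
\sum_{j=1}^N\Big(\sqrt{\overline{x_j^2}(t)}-\sqrt{\overline{y_j^2}(t)}\Big)^2\le\frac92\,D(t)\,.
\end{align}
The proof, given in the SM, rests on a second exact formula, which writes $D$ as an integral of relative entropies.
Local changes are thus at most of the order of $\sqrt D$, and the orders $t^2$ and $t^4$ found in Ref.~\cite{tyloo} are the short time instance of this relation.
The exponent is optimal, and the constant is within a factor three of the best one.
Indeed, for two nodes joined by the edge of the previous example, $d_j\simeq\pm2kt^2$ and $D\simeq4k^2t^4/3$, so the left-hand side is asymptotic to $3D/2$.

To locate the changes, we use the part of $\bX\bX^\top$ that is linear in $\bK$.
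It is the matrix ${\bf P}(t)$ with elements
\begin{align}
P_\ab(t)=-K_\ab\,\frac{(e^{\lambda_\alpha t}-e^{\lambda_\beta t})^2}{\omega_\ab}\,,
\end{align}
and $P_\ab=0$ when $\omega_\ab=0$.
It reduces to $\bM_2t^2/2$ at short times.
Both $\overline{x_j^2}$ and $\overline{y_j^2}$ are at most $e^{2\lambda_1t}$, so Eq.~(\ref{eq:local}) implies $\sum_jd_j^2\le18e^{2\lambda_1t}Q^*$.
Let $d_j(z)$ be the change obtained with $z\bK$ in place of $\bK$, and let ${\bm\xi}$ be a real unit vector.
The entire function $z^{-1}\sum_j\xi_jd_j(z)$ has type at most $2\kappa$, and its square is at most $18e^{2\lambda_1t}Q^*$ on the real axis.
We bound its derivative as above, compare $z=0$ with $z=1$, and maximize over ${\bm\xi}$.
This gives
\begin{align}\label{eq:pred}
\sum_{j=1}^N\big(d_j-[{\bf P}]_{jj}\big)^2\le72\,\kappa^2e^{2\lambda_1t}\,Q^*\,.
\end{align}
The diagonal of ${\bf P}$ in the node basis therefore ranks the nodes with a known margin of error.
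Finally, the response $\|\bX\hat{\bf e}_j\|^2$ of the whole network to one specific kick equals $\overline{x_j^2}$ with $\bK$ reversed.
Equations~(\ref{eq:local}) and (\ref{eq:pred}) apply to it as well, with $-{\bf P}$ in place of ${\bf P}$.

\textit{Conclusions and outlook}.-- We have shown that the effect of asymmetry on a linear network can be estimated at all times from the modes of its symmetrized version.
The global drop obeys the sum rule~(\ref{eq:sum}) and the two-sided bound~(\ref{eq:main}).
Through Eq.~(\ref{eq:local}), it also limits the redistribution of the response among the nodes.
No eigenvectors of the non-normal matrix are needed.

Several questions remain.
We have not optimized the constants $50$ and $9/2$, and we have not computed $c$.
For $\kappa\gg1$ the two sides of Eq.~(\ref{eq:main}) separate, and closing this gap requires an estimate that saturates with $\bK$.
The sum rule also uses that $\bJ$ commutes with its propagator, so time-dependent couplings call for another idea.

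\pagebreak
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section{Predicting the response of asymmetrical networks at all times: Supplemental Material}

\subsection{Notation and entropy formula}

All our statements depend only on $\bS t$ and $\bK t$, so we set $t=1$.
We write $r=1-s$, $\psi_\alpha=e^{\lambda_\alpha}$, $\br=e^{2\bS}$, $\langle\bB,\bC\rangle=\Tr[\bB^\top\bC]$, and $\omega$ for $\omega_\ab$ inside sums.
The function $q(x)=4\sum_{n\ge1}(x^2+4\pi^2n^2)^{-1}$ decreases for $x>0$, while $xq(x)=\coth(x/2)-2/x$ increases to $1$.

We lift scalar inequalities to matrices by Klein's argument~\cite{carlen}.
Let $\bB$ and $\bC$ be symmetric with eigenvalues $a_k$ and $b_l$, and let $p_{kl}\ge0$ be the squared overlaps of their eigenvectors.
If $\phi(a,b)=\sum_mf_m(a)g_m(b)$, the matrix $\sum_mf_m(\bB)g_m(\bC)$ has trace $\sum p_{kl}\phi(a_k,b_l)$ and squared norm $\sum p_{kl}\phi(a_k,b_l)^2$.
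For $a,b>0$ and $0<s<1$ we need
\begin{align}
(\sqrt a-\sqrt b)^2&\le a\ln(a/b)-a+b\,,\label{s1}\\
s\,(a^{s/2}b^{r/2}-a^{1/2})^2&\le sa+rb-a^sb^r\,,\label{s2}\\
r\,(a^s-b^s)^2\,b^{1-2s}&\le sa+rb-a^sb^r\qquad(s\le1/2)\,.\label{s3}
\end{align}
The first is $\ln y\le y-1$ with $y=\sqrt{b/a}$.
After expanding the squares, the other two read $(1+s)a^sb^r\le rb+2sa^{(1+s)/2}b^{r/2}$ and $ra^{2s}b^{1-2s}\le sa+(1-2s)a^sb^r$.
Both are weighted arithmetic--geometric mean inequalities.

Define $\br_s=[\bX(s)\bX(s)^\top]^{1/s}$ and $\bs_s=[\bX(s)^\top\bX(s)]^{1/s}$.
The polar decomposition of the propagator is
\begin{align}\label{polar}
\bX(s)=\br_s^{s/2}\bU_s=\bU_s\bs_s^{s/2}\,,
\end{align}
with $\bU_s$ orthogonal and $\bU_s\bs_s=\br_s\bU_s$.
Let $E(s)=s(F-\Tr\br_s)$.
Then $E(1)=D$, and $E(0^+)=0$ because $\br_s\to\br$.
From $(\bX\bX^\top)'=\bJ\bX\bX^\top+\bX\bX^\top\bJ^\top$ we get $(s\Tr\br_s)'=\Tr[\br_s-\br_s\ln\br_s+2\bS\br_s]$.
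Hence
\begin{align}\label{ent}
E'(s)=H(s):=\Tr[\br_s(\ln\br_s-\ln\br)-\br_s+\br]\,,\qquad D=\int_0^1H(s)\,ds\,.
\end{align}
Here $H$ is the relative entropy of two unnormalized positive matrices.
Reversing $\bK$ exchanges $\br_s$ and $\bs_s$ and leaves $E$, and thus $H$, unchanged.
By Eq.~(\ref{s1}),
\begin{align}\label{hel}
\|\br_s^{1/2}-e^\bS\|^2\le H(s)\,,\qquad\|\bs_s^{1/2}-e^\bS\|^2\le H(s)\,.
\end{align}
In particular $E\ge0$, that is, $\Tr\br_s=\Tr\bs_s\le F$.

\subsection{Global response: Upper bounds}

\textit{Reduction to half the time}.-- Let $\bC_+=\bX\bX^\top$ and $\bC_-=\bX^\top\bX$ at $s=1/2$.
Then $\langle\bC_+,\bC_-\rangle=F-D$, $\langle\bC_\pm,e^\bS\rangle=F-w_\pm(1/2)$ and $\|\bC_\pm\|^2=\Tr\br_{1/2}\le F$.
Expanding $\|\bC_++\bC_--2e^\bS\|^2\ge0$ gives
\begin{align}\label{half}
D\le2\,w_+(1/2)+2\,w_-(1/2)\,.
\end{align}
Reversing $\bK$ exchanges $w_+$ and $w_-$, and our bounds are even in $\bK$.
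It is therefore enough to bound $w_+(1/2)$ by a quarter of the claimed bound on $D$.
From now on $0<s\le1/2$.

\textit{A commutator estimate}.-- For $a\ge b>0$ and $0\le\gamma\le1$, concavity gives $a^{1+\gamma}-b^{1+\gamma}\le(a-b)(a^\gamma+\gamma b^\gamma)$.
Thus
\begin{align}\label{pow}
(\psi_\alpha^{1+\gamma}-\psi_\beta^{1+\gamma})^2\le(1+\gamma^2)(\psi_\alpha-\psi_\beta)^2(\psi_\alpha^{2\gamma}+\psi_\beta^{2\gamma})\,.
\end{align}
Let $\bs$ be positive definite with $\Tr\bs\le F$, let $w=F-\Tr[\bs^s\br^r]$, and let $\bOm$ be skew-symmetric.
We claim that
\begin{align}\label{com}
w\ge0\,,\qquad\big|\Tr\big(\bs^s[\bOm,\br^r]\big)\big|\le2\sqrt w\;\|[\bOm,e^\bS]\|\,.
\end{align}
To see this, set $\bB=\bs^s-\br^s$ and $\gamma=1-2s$.
Equation~(\ref{s3}) gives $\sum B_\ab^2\psi_\beta^{2\gamma}\le w/r$, and the same holds with $\psi_\alpha$ since $\bB$ is symmetric.
The trace in Eq.~(\ref{com}) is unchanged if $\bs^s$ is replaced by $\bB$.
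By Eq.~(\ref{pow}) and the Cauchy--Schwarz inequality, its modulus is at most $[2(1+\gamma^2)w/r]^{1/2}\|[\bOm,e^\bS]\|$.
The claim follows from $1+\gamma^2\le1+\gamma=2r$.

As a first application, note that $w_+=F-\Tr[\br_s^s\br^r]$.
Differentiating with $\dot\bX=\bJ\bX$ gives $w_+'=\Tr(\br_s^s[\bK,\br^r])$.
So $w_+\ge0$ and $w_+'\le2\sqrt{w_+}\,\|[\bK,e^\bS]\|$, whence $w_+(s)\le s^2\|[\bK,e^\bS]\|^2$.
With Eq.~(\ref{half}), this proves $D\le\|[\bK,e^\bS]\|^2$.

\textit{Proof of $D\le50Q$}.-- The previous bound is too large for modes with very different rates, since $q(x)\simeq1/|x|$ for large $|x|$.
We therefore call a pair $(\alpha,\beta)$ near if $|\omega|\le3$ and far otherwise, and split $Q=Q_{\rm n}+Q_{\rm f}$ accordingly.
Let $\bOm$ be the skew-symmetric matrix made of the near elements of $\bK$.
Define
\begin{align}\label{gh}
g^2=\|[\bOm,e^\bS]\|^2\le6.9\,Q_{\rm n}\,,\qquad h=\sum_{\rm far}\frac{K_\ab^2\psi_\beta^2}{|\omega|}\le1.3\,Q_{\rm f}\,.
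\end{align}
These inequalities use $3q(3)>0.438$.
For the second, we also symmetrize $\psi_\beta^2$ and use that $(\psi_\alpha^2+\psi_\beta^2)/[2(\psi_\alpha-\psi_\beta)^2]=\cosh\omega/(2\cosh\omega-2)<0.556$ for far pairs.

We remove the rotation generated by $\bOm$ by setting $\bZ=\bX(s)e^{-s\bOm}$, which obeys $\bZ'=\bJ\bZ-\bZ\bOm$.
Let
\begin{align}
\bW=\bZ-e^{s\bS}\,,\qquad u=F-\Tr[e^{(1+r)\bS}\bZ]\,,\qquad v=F-\|\bZ e^{r\bS}\|^2\,,\qquad\Gamma=\sum_{\rm far}|\omega|\,W_\ab^2\psi_\beta^{2r}\,.
\end{align}
We have $\bZ^\top\bZ=\bs^s$ with $\bs=e^{s\bOm}\bs_se^{-s\bOm}$, so Eq.~(\ref{com}) applies with $w=v$.
In particular $v\ge0$.
Expanding the squares gives $\|e^{r\bS}\bW\|^2=2u-w_+$ and $\|\bW e^{r\bS}\|^2=2u-v$.
Consequently,
\begin{align}\label{four}
w_+\,,\quad v\,,\quad\|e^{r\bS}\bW\|^2\,,\quad\|\bW e^{r\bS}\|^2\quad\text{all lie in }[0,2u]\,.
\end{align}

The derivative of $u$ is $-\Tr[e^{(1+r)\bS}(\bK\bZ-\bZ\bOm)]$.
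Since $K_{\alpha\alpha}=0$, it reads
\begin{align}\label{du}
u'=\sum_{\rm near}W_\ab K_\ab(\psi_\beta^{1+r}-\psi_\alpha^{1+r})+\sum_{\rm far}W_\ab K_\ab\psi_\beta^{1+r}\le2\sqrt{1+r^2}\,g\sqrt u+\frac\Gamma8+2h\,.
\end{align}
For the near pairs we used Eq.~(\ref{pow}) with $\gamma=r$, together with Eq.~(\ref{four}).
The far sum is at most $\sqrt{\Gamma h}\le\Gamma/8+2h$.

The derivative of $v$ is
\begin{align}\label{dv}
v'=-2\sum_{\alpha,\beta}\omega\,W_\ab^2\psi_\beta^{2r}+\Tr\big(\bZ^\top\bZ[\bOm,\br^r]\big)\ge2\Gamma-\frac32u-2\sqrt2\,g\sqrt u\,.
\end{align}
To obtain the inequality, we compare the sum with $2\Gamma$ term by term.
Pairs with $\omega\le0$ contribute at least their share of $2\Gamma$.
For $\omega>0$ we have $\psi_\beta^{2r}\le e^{-\omega}\psi_\alpha^{2r}$, because $2r\ge1$.
The shortfall is then at most $W_\ab^2\psi_\alpha^{2r}$ times $2\omega e^{-\omega}$ for a near pair, or times $4\omega e^{-\omega}$ for a far pair.
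Both factors are below $3/4$, so the total shortfall is at most $\frac34\|e^{r\bS}\bW\|^2\le\frac32u$.
The trace is bounded with Eqs.~(\ref{com}) and (\ref{four}).

The quantity $\Gamma$ cancels in the combination $\Lambda=u-v/16$, which satisfies $\Lambda\ge7u/8$ and $\Lambda(0)=0$.
Equations~(\ref{du}) and (\ref{dv}) give
\begin{align}
\Lambda'\le m(s)\,g\sqrt\Lambda+2h+\frac3{28}\Lambda\,,\qquad m(s)=\sqrt{\frac87}\Big(2\sqrt{1+r^2}+\frac{\sqrt2}8\Big)\,.
\end{align}
Hence $\Theta=e^{-3s/28}\Lambda$ obeys $\Theta(s)\le h+g\int_0^sm\sqrt\Theta$ for $s\le1/2$.
The square root of the right-hand side grows at a rate of at most $gm/2$.
As $m$ is convex, the trapezoidal rule gives $\frac12\int_0^{1/2}m<0.73$.
By Eq.~(\ref{gh}) and the Cauchy--Schwarz inequality,
\begin{align}
\Theta(1/2)\le(\sqrt h+0.73\,g)^2\le(1.3+0.73^2\times6.9)\,Q\le5Q\,.
\end{align}
Thus $w_+(1/2)\le2u(1/2)\le\frac{16}7e^{3/56}\,5Q\le12.5\,Q$, and Eq.~(\ref{half}) yields $D\le50Q$.

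\subsection{Global response: Lower bound}

The idea is that a small $D$ keeps the interpolated response matrix close to $\br$, whereas $\bK$ pushes it away at a rate measured by $Q$.
The symbols $\lesssim$ and $\asymp$ denote inequalities up to universal constants.
We keep $s\le1/2$.

\textit{Weighted norms}.-- Let $\|\bY\|_\pm^2=\sum|Y_\ab|^2(1+|\omega|)^{\pm1}$.
These norms are dual to each other, like the Sobolev norms of order $\pm1/2$.
Set $\bY_\theta=e^{i\theta\bS}\bY e^{-i\theta\bS}$.
Since $\int_0^1|e^{i\theta\omega}-1|^2\theta^{-2}d\theta\asymp\omega^2/(1+|\omega|)$,
\begin{align}\label{sob}
\int_0^1\|\bY_\theta-\bY\|^2\,\frac{d\theta}{\theta^2}\asymp\|[\bS,\bY]\|_-^2\,,\qquad\|\bY\|_+^2\asymp\|\bY\|^2+\|[\bS,\bY]\|_-^2\,.
\end{align}
Define $\ell(\bO)=\|\bO\|_\infty+\|[\bS,\bO]\|_\infty$, so that $\|\bO_\theta-\bO\|_\infty\le\theta\,\ell(\bO)$.
The identity
\begin{align}\label{leib}
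(\bO\bY)_\theta-\bO\bY=\bO_\theta(\bY_\theta-\bY)+(\bO_\theta-\bO)\bY
\end{align}
shows that $\|\bO\bY\|_+\lesssim\ell(\bO)\|\bY\|_+$.
By duality, $\|\bO\bY\|_-\lesssim\ell(\bO)\|\bY\|_-$ as well.

For a matrix $\bB$, let $\bB^\circ$ and $\bB^\sharp$ have elements $B_\ab/(1+\omega^2)$ and $\omega B_\ab/(1+\omega^2)$.
They are the integrals of $\bB_\theta$ against $e^{-|\theta|}/2$ and ${\rm sgn}(\theta)e^{-|\theta|}/(2i)$, so their operator norms are at most $\|\bB\|_\infty$.
The definitions then give
\begin{align}\label{sharp}
\bB=\bB^\circ+[\bS,\bB^\sharp]\,,\qquad\ell(\bB^\sharp)\le3\|\bB\|_\infty\,,\qquad\|\bB^\circ e^\bS\|+\|\bB^\sharp e^\bS\|_+\lesssim\|\bB e^\bS\|_-\,.
\end{align}

\textit{Consequences of a small drop}.-- Let $\bT=\bX(s)e^{r\bS}$ and $\varepsilon(s)=2\sqrt{H(s)}+\|[\bS,\bT]\|_-$.
The weight in the sum rule~(\ref{eq:sum}) satisfies $\omega(\psi_\alpha^{2r}-\psi_\beta^{2r})\ge\psi_\beta^{2r}\omega^2/(1+|\omega|)$, because $2r\ge1$.
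Together with Eq.~(\ref{ent}), this gives
\begin{align}\label{eps}
\int_0^{1/2}\varepsilon^2\,ds\le10\,D\,.
\end{align}
Next, $\bT=\bU_s\bs_s^{s/2}\br^{r/2}$ by Eq.~(\ref{polar}).
As $a^{s/2}b^{r/2}$ lies between $\sqrt a$ and $\sqrt b$, Eq.~(\ref{hel}) gives $\|\bT-\bU_s\bs_s^{1/2}\|\le\sqrt H$.
Using $\bU_s\bs_s^{1/2}=\br_s^{1/2}\bU_s$ and Eq.~(\ref{hel}) again, we get $\|\bT-e^\bS\bU_s\|\le\varepsilon$.
It follows that
\begin{align}\label{bur}
\|\bB\bT\|\le\|\bB e^\bS\|+\|\bB\|_\infty\varepsilon\,,\qquad|\langle\bB,\bT\bT^\top-\br\rangle|\le2\|\bB e^\bS\|\,\varepsilon+\|\bB\|_\infty\varepsilon^2\,,
\end{align}
the first for any $\bB$ and the second for symmetric $\bB$.

We now take $\bY=\bT$ in Eq.~(\ref{leib}) and apply the first of these bounds to $\bB=\bO$ and to $\bB=\bO_\theta-\bO$.
Since $(\bO_\theta-\bO)e^\bS=(\bO e^\bS)_\theta-\bO e^\bS$, Eq.~(\ref{sob}) yields $\|\bO\bT\|_+\lesssim\|\bO e^\bS\|_++\ell(\bO)\varepsilon$.
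Therefore
\begin{align}\label{keyA}
|\langle\bO\bT,[\bS,\bT]\rangle|\lesssim\|\bO e^\bS\|_+\,\varepsilon+\ell(\bO)\,\varepsilon^2\,.
\end{align}
If $\bB$ is symmetric, then $\bB^\sharp$ is skew-symmetric and $\langle\bB^\sharp\bT,\bT\bS\rangle=0$.
Hence $\langle[\bS,\bB^\sharp],\bT\bT^\top-\br\rangle=2\langle\bB^\sharp\bT,[\bS,\bT]\rangle$.
We decompose $\bB$ as in Eq.~(\ref{sharp}), and use Eq.~(\ref{bur}) for $\bB^\circ$ and Eq.~(\ref{keyA}) for $\bB^\sharp$.
This gives
\begin{align}\label{keyB}
|\langle\bB,\bT\bT^\top-\br\rangle|\lesssim\|\bB e^\bS\|_-\,\varepsilon+\|\bB\|_\infty\,\varepsilon^2\,.
\end{align}

\textit{Choice of an observable}.-- Take the symmetric matrices $\bO=-\bK^\sharp$ and $\bG=[\bO,\bK]$.
They satisfy $\ell(\bO)\le3\kappa$ and $\|\bG\|_\infty\le2\kappa^2$.
Moreover,
\begin{align}
\langle\bG,\br\rangle=\sum_{\alpha,\beta}K_\ab^2\,\frac{\omega(\psi_\alpha^2-\psi_\beta^2)}{1+\omega^2}\;\asymp\;\|\bO e^\bS\|_+^2\;\asymp\;\|[\bK,e^\bS]\|_-^2\;\asymp\;Q\,,
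\end{align}
because each of these is comparable to $\sum K_\ab^2(\psi_\alpha^2+\psi_\beta^2)\,\omega^2/(1+|\omega|)^3$.
Writing $\bG e^\bS=\bO[\bK,e^\bS]+\bO e^\bS\bK-\bK\bO e^\bS$, we find $\|\bG e^\bS\|_-\lesssim\kappa\sqrt Q$.

Consider $\varphi(s)=\langle\bO,\bT\bT^\top-\br\rangle$, which vanishes at $s=0$.
From $\bT'=\bK\bT+[\bS,\bT]$ we have $\varphi'=\langle\bG,\bT\bT^\top\rangle+2\langle\bO\bT,[\bS,\bT]\rangle$.
Equations~(\ref{bur})--(\ref{keyB}) then give
\begin{align}
|\varphi|+|\varphi'-\langle\bG,\br\rangle|\lesssim(1+\kappa)\sqrt Q\,\varepsilon+(1+\kappa)^2\varepsilon^2\,.
\end{align}
An integration by parts shows that
\begin{align}
\frac18\langle\bG,\br\rangle=\int_0^{1/2}\Big[\varphi-\big(\tfrac12-s\big)\big(\varphi'-\langle\bG,\br\rangle\big)\Big]ds\,.
\end{align}
With Eq.~(\ref{eps}), we conclude that $Q\lesssim(1+\kappa)\sqrt{QD}+(1+\kappa)^2D$.
Hence $Q\lesssim(1+\kappa^2)D$, which completes the proof of Eq.~(\ref{eq:main}).

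\subsection{Local response}

Let $\mathcal B=\min_\bU\|\bX(1)-e^\bS\bU\|$, where $\bU$ runs over orthogonal matrices.
This is the Bures distance~\cite{bhatia} between $\bX(1)\bX(1)^\top$ and $\br$.
The $j$th rows of $\bX(1)$ and $e^\bS\bU$ have lengths $(\overline{x_j^2})^{1/2}$ and $(\overline{y_j^2})^{1/2}$.
The left-hand side of Eq.~(\ref{eq:local}) is therefore at most $\mathcal B^2$.

Fix $0<s<1$.
By Eq.~(\ref{polar}), $\bX(1)=\bX(s)\bX(r)=\bU_s\bs_s^{s/2}\br_r^{r/2}\bU_r$, and so $\Tr[\bs_s^s\br_r^r]=F-D$.
Equation~(\ref{s2}) then gives
\begin{align}
s\,\|\bX(1)-\bU_s\bs_s^{1/2}\bU_r\|^2\le\Tr[s\bs_s+r\br_r-\bs_s^s\br_r^r]=D-E(s)-E(r)=:V(s)\,.
\end{align}
The matrix $\bU_s\bs_s^{1/2}\bU_r=\br_s^{1/2}\bU_s\bU_r$ lies within $\sqrt H$ of $e^\bS\bU_s\bU_r$, by Eq.~(\ref{hel}).
Thus $\mathcal B\le\sqrt{V/s}+\sqrt H$, and the Cauchy--Schwarz inequality yields
\begin{align}
\frac{2s(1-s)}{2-s}\,\mathcal B^2\le V(s)+2(1-s)H(s)\,.
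\end{align}
We integrate this over $s\in(0,1)$.
Since $\int_0^1(1-s)H=\int_0^1E$, the right-hand side integrates exactly to $D$.
The left-hand side integrates to $(3-4\ln2)\mathcal B^2$, and $3-4\ln2>2/9$.
Hence $\mathcal B^2\le9D/2$, which proves Eq.~(\ref{eq:local}).

\end{document}
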